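\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{corol}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{claim}[theo]{Claim}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Lg}{\mathcal{L}_g}
\newcommand{\Dg}{\overrightarrow{\triangle}_g}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\jy}{\langle y\rangle}

\begin{document}
\title[A stability criterion for the constraint system]{A stability criterion for the Einstein-Lichnerowicz constraint system on arbitrary closed manifolds}
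\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how the solutions of the Einstein-Lichnerowicz conformal constraint system depend on focusing physics data. Stability was known on locally conformally flat manifolds. We prove it on every closed manifold, under weaker assumptions on the data. In dimensions $3$ to $5$ it is enough that the scalar-field momentum and the transverse-traceless tensor do not both vanish identically. In higher dimensions we also need an explicit inequality, but only at points where the mean curvature is constant to second order. In every dimension other than six these conditions are necessary as well, provided the system has a nondegenerate solution.
\end{abstract}

\maketitle

\section{Introduction}

An initial data set for the Einstein equations, coupled to a scalar field with potential $V$, consists of a metric $\tilde g$, a symmetric $2$-tensor $\tilde K$ and two functions $\tilde\psi,\tilde\pi$ on a manifold $M$, subject to the constraints
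\[
R(\tilde g)+(\mathrm{tr}\,\tilde K)^2-|\tilde K|^2=\tilde\pi^2+|\nabla\tilde\psi|^2+2V(\tilde\psi),\qquad
\mathrm{div}\,\tilde K-\nabla\mathrm{tr}\,\tilde K=\tilde\pi\nabla\tilde\psi .
\]
Each such set has a maximal space-time development \cite{CBG}. The conformal method produces solutions of the constraints as follows (see \cite{CIP}). Fix a smooth closed connected Riemannian manifold $(M,g)$ of dimension $n\ge3$. Choose smooth \emph{physics data} $D=(V,\psi,\pi,\tau,\sigma)$, where $\psi,\pi,\tau$ are functions and $\sigma$ is a symmetric, trace-free and divergence-free $2$-tensor. Let $2^*=\frac{2n}{n-2}$ and $c_n=\frac{n-2}{4(n-1)}$. Then
\[
(\tilde g,\tilde K,\tilde\psi,\tilde\pi)=\Big(\vp^{2^*-2}g,\ \frac\tau n\vp^{2^*-2}g+\vp^{-2}(\sigma+\Lg W),\ \psi,\ \vp^{-2^*}\pi\Big)
\]
solves the constraints exactly when the function $\vp>0$ and the $1$-form $W$ solve
\begin{equation}\label{CD}\tag{$C_D$}
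\left\{\begin{aligned}
&c_n^{-1}\triangle_g\vp+\big(R(g)-|\nabla\psi|^2\big)\vp=\cB\vp^{2^*-1}+\frac{\pi^2+|\sigma+\Lg W|^2}{\vp^{2^*+1}},\\
&\Dg W=-\frac{n-1}{n}\vp^{2^*}\nabla\tau-\pi\nabla\psi .
\end{aligned}\right.
\end{equation}
Here $\cB=2V(\psi)-\frac{n-1}{n}\tau^2$, $\triangle_g=-\mathrm{div}\nabla$, $\Lg W_{ij}=\nabla_iW_j+\nabla_jW_i-\frac2n(\mathrm{div}\,W)g_{ij}$ and $\Dg=-\mathrm{div}\,\Lg$. The elements of $\ker\Lg$ are the conformal Killing $1$-forms, and we always take $W$ orthogonal to them. The data are \emph{focusing} if $\cB>0$ in $M$.

We say that $D$ is \emph{stable} if the following holds. Let $D_\alpha$ be data such that
\begin{equation}\label{top}
(V_\alpha,\psi_\alpha,\tau_\alpha)\to(V,\psi,\tau)\ \text{ in }C^2_{loc},\qquad(\pi_\alpha,\sigma_\alpha)\to(\pi,\sigma)\ \text{ in }C^0,
\end{equation}
and let $(\vp_\alpha,W_\alpha)$ solve $(C_{D_\alpha})$. Then a subsequence converges in $C^{1,\eta}(M)$, for all $\eta<1$, to a solution $(\vp_0,W_0)$ of \eqref{CD} with $\vp_0>0$. If $n=3$ we ask only for $C^1$ convergence of $V_\alpha$ and $\psi_\alpha$. Stability says that small errors in the data cannot create initial data sets far from those of the exact problem.

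\medskip
\noindent\textbf{Question:} \emph{which focusing data are stable?}
\medskip

The answer involves the set and the function
\[
\Sigma=\big\{\nabla\tau=0,\ \nabla^2\tau=0,\ V'(\psi)\nabla\psi=0\big\}\subset M,\qquad
\cJ=\frac{n-4}{2}\,\frac{\triangle_g\cB}{\cB}-|\nabla\psi|^2 .
\]

\begin{theo}\label{main}
Let $(M,g)$ be any closed connected Riemannian manifold of dimension $n\ge3$, and let $D$ be focusing data with $(\pi,\sigma)\not\equiv(0,0)$. If $n\ge6$, assume that $\cJ<0$ on $\Sigma$; if $n=6$ and $\pi\not\equiv0$, it is enough to assume that $\cJ\le0$ on $\Sigma$. Then $D$ is stable.
\end{theo}

For instance, $\Sigma$ is empty when $\tau$ is a Morse function. For the converse, call a solution of \eqref{CD} \emph{nondegenerate} if the linearized system at this solution has trivial kernel.

\begin{theo}\label{converse}
Let $D$ be focusing data for which \eqref{CD} has a nondegenerate solution $(\vp_0,W_0)$. Assume that one of the following holds:
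\begin{itemize}
\item[(a)] $(\pi,\sigma)\equiv(0,0)$;
\item[(b)] $n\ge7$ and $\cJ\ge0$ at some point of $\Sigma$;
\item[(c)] $n=6$ and $\cJ>2\cB\vp_0$ at some point of $\Sigma$.
\end{itemize}
Then there are data $D_\alpha\to D$ in $C^\infty$ and solutions $(\vp_\alpha,W_\alpha)$ of $(C_{D_\alpha})$ such that $\max\vp_\alpha\to0$ in case \textup{(a)}, and $\max\vp_\alpha\to+\infty$ in cases \textup{(b)} and \textup{(c)}.
\end{theo}

\begin{corol}
Let $n\ne6$, and let $D$ be focusing data admitting a nondegenerate solution. Then $D$ is stable if and only if $(\pi,\sigma)\not\equiv(0,0)$ and, when $n\ge7$, $\cJ<0$ on $\Sigma$.
\end{corol}

Nondegeneracy forces $\ker\Lg=0$, which is a generic property of $g$ \cite{BCS}. Nondegenerate solutions with $\vp_0$ arbitrarily small are provided by Proposition \ref{small}. Hence in dimension six the condition $\cJ\le0$ is the best one that does not involve the size of $\pi$. We do not determine the exact criterion for given data in that dimension.

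\medskip

Existence results in the focusing case are in Hebey-Pacard-Pollack \cite{HPP}, Premoselli \cite{P1} and Gicquaud-Nguyen \cite{GN}. When $\tau$ is constant the system decouples, and its stability was studied by Druet-Hebey \cite{DH} and Premoselli \cite{P2}. The coupled system was treated on the round $3$-sphere by Druet-Premoselli \cite{DP}, and then in all dimensions by Premoselli \cite{P}, which is the closest earlier work and, to our knowledge, the best available result. Stability is proved there when $g$ is locally conformally flat, $\pi\not\equiv0$, $\tau_\alpha$ converges in $C^3$ and, if $n\ge6$, $\cJ<0$ at every common critical point of $\tau$ and $\cB$. Theorem \ref{main} removes the assumption on $g$. It allows $\pi\equiv0$, and so covers vacuum data with a positive cosmological constant. It also asks nothing at points where $\nabla^2\tau\ne0$. Related questions are considered by V\^alcu \cite{Va} for the drift method, and by Castillon and Nguyen-The \cite{CN} for radial data.

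One point in the comparison needs care. The hypothesis just quoted is that of \cite[Theorem 2.1]{P}. In the arXiv version of \cite{P}, Theorem 1.1 assumes instead, for $n\ge6$, that $\tau$ and $\psi$ have no common critical point. The two differ where $V'(\psi)=0$, and the example at the end of Section \ref{sinst} shows that the latter hypothesis alone does not imply stability.

Blowing-up solutions were constructed in \cite{DH,P}, by Premoselli-Wei \cite{PW} for decoupled physical data, and by Premoselli \cite{P4} for coupled systems. In these works the coefficients are designed for the purpose. Theorem \ref{converse} starts from given data, and when the inequality in (b) or (c) is strict only $\tau$ is perturbed.

\medskip

Conformal flatness is used in \cite{P} to represent $\Lg W$ on small balls. We use only the global Green kernel of $\Dg$. This is possible because of an integral estimate, Claim \ref{key}, which requires no upper bound on the solution away from one peak. We test the scalar equation against the generator of dilations of the bubble. This function has a sign outside a fixed ball, and by convexity all the uncontrolled terms then have the favourable sign. A one-sided use of the equation also underlies the moving-sphere and moving-plane proofs of $\sup\times\inf$ inequalities \cite{LZ,Ba}. The idea of comparing the first two terms in the expansion of $\Lg W$ with the bound imposed by the scalar equation is taken from \cite{P}. Our construction of blow-up is a finite-dimensional reduction in pointwise norms, as in \cite{P4}, but the bubble is balanced by a nonlinear profile which the coupling creates at an intermediate scale.

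Section \ref{spde} reduces Theorem \ref{main} to a statement on a general class of systems, proved in Sections \ref{sproof} and \ref{sblow}. Section \ref{sinst} proves Theorem \ref{converse}. Section \ref{sgreen} collects the linear facts that we use.

\section{The PDE setting}\label{spde}

Let $p=2^*-1$. Following \cite{P}, we consider solutions $(u_\alpha,W_\alpha)$, $u_\alpha>0$, of
\begin{equation}\label{sys}
\left\{\begin{aligned}
&\triangle_gu_\alpha+h_\alpha u_\alpha=f_\alpha u_\alpha^p+a_\alpha u_\alpha^{-p-2},\qquad a_\alpha=b_\alpha+|K_\alpha|^2,\quad K_\alpha=U_\alpha+\Lg W_\alpha,\\
&\Dg W_\alpha=u_\alpha^{2^*}X_\alpha+Y_\alpha .
\end{aligned}\right.
\end{equation}
The coefficients are smooth, and $b_\alpha\ge0$. We assume that $f_\alpha\to f_0>0$ in $C^2$ (in $C^1$ if $n=3$), that $X_\alpha\to X_0$ in $C^1$, and that $(h_\alpha,b_\alpha,U_\alpha,Y_\alpha)\to(h_0,b_0,U_0,Y_0)$ in $C^0$. We call the limit \emph{sourceless} if $b_0\equiv0$ and $\inf_W\|U_0+\Lg W\|_{L^1}=0$. For $n\ge5$ we let
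\[
\Phi=h_0-c_nR(g)+\frac{n-4}{2}\,c_n\frac{\triangle_gf_0}{f_0}.
\]

\begin{theo}\label{pde}
Assume that $\max u_\alpha=u_\alpha(x_\alpha)\to+\infty$ and that $x_\alpha\to x_0$. Then:
\begin{itemize}
\item[(i)] $X_0(x_0)=0$.
\item[(ii)] If $n\le5$, the limit is sourceless.
\item[(iii)] If $n\ge5$, then $\nabla X_0(x_0)=0$, $\nabla f_0(x_0)=0$ and $\Phi(x_0)\ge0$. If $n=6$ and $b_0\not\equiv0$, then $\Phi(x_0)>0$.
\end{itemize}
\end{theo}

We make no coercivity assumption. Since $u_\alpha$ is a positive supersolution, $\triangle_g+h_\alpha$ is nonnegative, and so is $\triangle_g+h_0$. Therefore
\begin{equation}\label{coer}
\triangle_g+h_0+\bar h\ \text{ is coercive for every continuous }\bar h\ge0,\ \bar h\not\equiv0 .
\end{equation}
Below, $c$ and $C$ are positive constants independent of $\alpha$, and we pass to subsequences freely. Let $m_\alpha=\min u_\alpha$.

\begin{lemma}\label{mass}
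We have $\int_Mu_\alpha^p\,dv_g\le Cm_\alpha$. If $m_\alpha\to0$, then $b_0\equiv0$. If in addition $\int_Mu_\alpha^{2^*}|X_\alpha|\,dv_g$ is bounded, the limit is sourceless.
\end{lemma}

\begin{proof}
The Green function of $\triangle_g+h_\alpha+1$ is bounded below by a positive constant, so $\int(u_\alpha^p+a_\alpha u_\alpha^{-p-2})\le Cm_\alpha$. By H\"older's inequality, $\int a_\alpha^{p/(2p+2)}\le Cm_\alpha$. If $m_\alpha\to0$, it follows that $b_0\equiv0$ and that $K_\alpha\to0$ in measure. Under the last assumption, \eqref{Hest} shows that $K_\alpha$ is bounded in $L^r$ for $1<r<\frac n{n-1}$. Hence $K_\alpha\to0$ in $L^1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
After multiplying $W$ by $\sqrt{c_n}$, \eqref{CD} takes the form \eqref{sys} with $h=c_n(R(g)-|\nabla\psi|^2)$, $f=c_n\cB$, $b=c_n\pi^2$, $U=\sqrt{c_n}\,\sigma$, $X=-\sqrt{c_n}\frac{n-1}n\nabla\tau$ and $Y=-\sqrt{c_n}\,\pi\nabla\psi$. Thus $\Phi=c_n\cJ$, and $\Sigma$ is the common zero set of $X_0$, $\nabla X_0$ and $\nabla f_0$. For every $W$,
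\[
\int|\sigma|^2=\int\langle\sigma,\sigma+\Lg W\rangle\le\|\sigma\|_{L^\infty}\|\sigma+\Lg W\|_{L^1},
\]
so the limit is not sourceless. By Theorem \ref{pde}, $\vp_\alpha$ is bounded above. By Lemma \ref{mass}, it is then bounded away from zero. Elliptic estimates bound $W_\alpha$, and then $\vp_\alpha$, in $W^{2,r}$ for all $r<\infty$.
\end{proof}

\section{Proof of Theorem \ref{pde}}\label{sproof}

A \emph{peak} is a sequence of points $y_\alpha$ with $u_\alpha(y_\alpha)\to+\infty$, together with a bounded sequence $\kappa_\alpha\ge0$, such that, with $\mu_\alpha=(f_\alpha u_\alpha^{p-1})(y_\alpha)^{-1/2}$,
\begin{align}
u_\alpha&\le(1+o(1))\,u_\alpha(y_\alpha)\quad\text{in }B_{y_\alpha}(R\mu_\alpha),\text{ for every }R>0,\label{P1}\\
u_\alpha|X_\alpha|&\le\kappa_\alpha u_\alpha(y_\alpha)\quad\text{in }M.\label{P2}
\end{align}
The maximum points $x_\alpha$, with $\kappa_\alpha=\max|X_\alpha|$, form a peak. We set
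\[
\ve_\alpha=\mu_\alpha\ \text{ if }n=3,\qquad\ve_\alpha=\mu_\alpha^2|\ln\mu_\alpha|\ \text{ if }n=4,\qquad\ve_\alpha=\mu_\alpha^2\ \text{ if }n\ge5 .
\]
The next two propositions are proved in Section \ref{sblow}.

\begin{prop}\label{mono}
If a peak satisfies $|X_\alpha(y_\alpha)|\ge c\kappa_\alpha$, then $\kappa_\alpha\to0$. If moreover $n\ge4$, then $\kappa_\alpha=O(\mu_\alpha)$.
\end{prop}

\begin{prop}\label{high}
For the peak $(x_\alpha)$ we have $m_\alpha\le C\mu_\alpha^{1-n/2}\ve_\alpha$. If $n\ge5$, then $\nabla X_0(x_0)=0$, $\nabla f_0(x_0)=0$ and $\Phi(x_0)\ge0$. If $n=6$ and $\Phi(x_0)=0$, then $m_\alpha\to0$.
\end{prop}

Point (i) of Theorem \ref{pde} follows from Proposition \ref{mono} applied to $(x_\alpha)$. Point (iii) follows from Proposition \ref{high} and Lemma \ref{mass}.

We prove (ii). Let $n\le5$, and let $\mu_\alpha$ be the scale of $(x_\alpha)$. Proposition \ref{high} gives $m_\alpha\to0$. Let $\Lambda_\alpha=\max(u_\alpha|X_\alpha|)$. Since $\int u_\alpha^{2^*}|X_\alpha|\le C\Lambda_\alpha m_\alpha$, by Lemma \ref{mass} it suffices to bound $\Lambda_\alpha m_\alpha$. If $n=3$, then $\Lambda_\alpha\le C\mu_\alpha^{-1/2}$ and $m_\alpha\le C\mu_\alpha^{1/2}$, and we are done.

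If $n=4,5$, we have $m_\alpha\le C\mu_\alpha^{(n-4)/2}$. Suppose that $\Lambda_\alpha m_\alpha\to+\infty$. Let $y_\alpha$ be a point where $\Lambda_\alpha$ is attained, $\mu'_\alpha$ its scale, and $\kappa_\alpha=|X_\alpha(y_\alpha)|$. Then $u_\alpha(y_\alpha)\to+\infty$ and \eqref{P2} holds. Since $\mu'_\alpha\ge c\mu_\alpha$,
\[
\kappa_\alpha/\mu_\alpha'\ge c\Lambda_\alpha(\mu'_\alpha)^{\frac{n-4}2}\ge c\Lambda_\alpha m_\alpha\to+\infty .
\]
As $X_\alpha$ is bounded in $C^1$, we get $|X_\alpha|\ge(1-o(1))\kappa_\alpha$ in $B_{y_\alpha}(R\mu'_\alpha)$, so that \eqref{P2} implies \eqref{P1}. Thus $(y_\alpha)$ is a peak, and it contradicts Proposition \ref{mono}. \qed

\section{Blow-up analysis -- Proof of Propositions \ref{mono} and \ref{high}}\label{sblow}

\subsection{Rescaling}\label{resc}
We fix a peak, let $x_0=\lim y_\alpha$, and drop the index $\alpha$. Multiplying $u$ and $W$ by suitable constants, we may assume that $f(y_\alpha)=1$; this does not change $\Phi$. Then $u(y_\alpha)=\mu^{1-n/2}$.

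From now on, distances and integrals refer to the metric $\hat g=\mu^{-2}g$. We write $|x|$ for the distance to $y_\alpha$, and $\jx=1+|x|\le C/\mu$. Fix $\iota>0$ smaller than the injectivity radius of $g$. In the \emph{coordinate ball} $|x|<\iota/\mu$ we identify $x\in\RR^n$ with $\exp_{y_\alpha}(\mu x)$. The tensors $X$ and $K$ keep their $g$-norms and their components in $g$-normal coordinates, and $\nabla f$ denotes the $g$-gradient at $y_\alpha$.

Choose $\bar h$ as in \eqref{coer}, vanishing near $x_0$, and let $L=\triangle_{\hat g}+\mu^2(h+\bar h)$. The function $v=\mu^{(n-2)/2}u$ satisfies $v(0)=1$ and
\begin{equation}\label{veq}
\begin{aligned}
&Lv=fv^p+\nu,\qquad\nu=\mu^{2n}av^{-p-2}+\mu^2\bar hv\ge0,\\
&\mu^nK=T+O(\mu^n),\qquad T=\cH(\mu v^{2^*}X).
\end{aligned}
\end{equation}
Here $\cH$ is the rescaled operator $\Lg\Dg^{-1}$. We write $G=L^{-1}$. The kernels of $G$ and $\cH$ are described in Section \ref{sgreen}. Let
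\[
B_0(x)=\Big(1+\frac{|x|^2}{n(n-2)}\Big)^{1-\frac n2},\qquad I_0=\int_{\RR^n}B_0^{2^*},\qquad I_2=\frac1n\int_{\RR^n}|x|^2B_0^{2^*}.
\]

We will use the following observation. Suppose that $v\le2$ and $\mu^n|K|\le C$ in the unit ball centered at $x$, and let $t>0$. Then
\begin{equation}\label{sub}
v(x)\ge2t\quad\Longrightarrow\quad\int_{d(x,y)\le1}v^p\ge c_t>0 .
\end{equation}
Indeed, $\triangle_{\hat g}(v-t)_+\le C_t$ weakly in this ball. The local maximum principle \cite[Theorem 8.17]{GT} gives $t\le Cr^{-n/p}\|v\|_{L^p(B_x(r))}+C_tr^2$, and we take $r$ small.

\begin{claim}\label{conv}
We have $v\to B_0$ in $C^1_{loc}(\RR^n)$, and $\nu\le C_R\mu^2$ for $|x|\le R$.
\end{claim}

\begin{proof}
Since $v(0)\ge G(fv^p)(0)$, we have $\int\jy^{2-n}v^p\le C$. With \eqref{P1} and \eqref{P2}, we get for $|x|\le R$
\begin{equation}\label{Tloc}
|T(x)|\le C\mu\int d(x,y)^{1-n}v^{2^*}|X|\,dy\le C\mu\kappa\int d(x,y)^{1-n}v^p\,dy\le C_R\mu .
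\end{equation}
Then \eqref{sub} at $x=0$ and $v\ge G(fv^p)$ give $v\ge c\jx^{2-n}$. The bound on $\nu$ follows. By elliptic estimates, $v$ converges in $C^1_{loc}$ to a positive solution of $\triangle v=v^p$ in $\RR^n$ with $v(0)=\max v=1$. This solution is $B_0$, by \cite{CGS}.
\end{proof}

In particular $u$ has a local maximum at $g$-distance $o(\mu)$ from $y_\alpha$. Moving $y_\alpha$ there gives again a peak. It changes $\mu$ and $\kappa$ by factors $1+o(1)$, and $|X(y_\alpha)|$ by $o(\mu)$. We may therefore assume that $\nabla v(0)=0$.

\subsection{An integral estimate}\label{integral}
Let $B$ be a smooth function on $M$, equal to $B_0$ for $|x|\le\iota/2\mu$, and such that elsewhere $B\asymp\mu^{n-2}$ and $|\nabla^kB|\le C\mu^{n-2+k}$ for $k=1,2$. Let $\chi$ be a radial cut-off function, equal to $1$ near $0$ and supported in the ball of radius $\iota/2$. Set
\begin{gather*}
Z_0^0=\tfrac{n-2}2B_0+x\cdot\nabla B_0,\qquad Z^0_j=\partial_jB_0\quad(1\le j\le n),\\
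Z_j=\chi(\mu x)Z_j^0,\qquad\Psi_j=pB^{p-1}Z_j,\qquad\tilde Z_j=G\Psi_j\quad(0\le j\le n).
\end{gather*}
We have $|\Psi_j|\le C\jx^{-n-2}$. Hence $|\tilde Z_j|\le C\jx^{2-n}$, and $\tilde Z_j\to Z_j^0$ locally uniformly. The gradient bound in \eqref{Gest} gives $\tilde Z_0(x)=G(x,0)\int\Psi_0+O(\jx^{1-n})$ for $|x|\ge1$, and $\int\Psi_0\to-\frac{n-2}2\int B_0^p<0$. So there is a fixed $R_0$ such that
\begin{equation}\label{sign}
\tilde Z_0(x)\le-c\jx^{2-n}\qquad\text{for all }x\in M\text{ with }|x|\ge R_0 .
\end{equation}

Let $\phi=v-B$ and $\mathcal N=v^p-B^p-pB^{p-1}\phi$. By convexity $\mathcal N\ge0$, and $\mathcal N\ge cv^p$ where $v\ge2B$. We have
\begin{equation}\label{phieq}
L\phi=pfB^{p-1}\phi+\cS+\omega,\qquad\cS=fB^p-LB,\qquad\omega=f\mathcal N+\nu\ge0 .
\end{equation}
We define
\[
[F]=\int|F|\jx^{2-n},\qquad\|\phi\|=\int|\phi|\jx^{-n-1},\qquad Q=[\omega].
\]
By \eqref{conv1} and Fubini's theorem, $\|GF\|\le C[F]$. Taylor expansions of $f$ and $g$ give
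\begin{equation}\label{Sest}
\big|\cS-\mu\chi(\mu x)(\nabla f\cdot x)B^p\big|\le C\big(\ve\jx^{-n}+\mu^2\jx^{2-n}\big).
\end{equation}
The $[\,\cdot\,]$-norm of the right-hand side is $O(\ve)$. Therefore
\begin{equation}\label{SZ}
\begin{aligned}
\int\cS\tilde Z_0&=O(\ve)+o(\mu|\nabla f|),\\
\int\cS\tilde Z_j&=-\frac{I_0}{2^*}\mu\,\partial_jf+O(\ve)+o(\mu|\nabla f|)\qquad(j\ge1).
\end{aligned}
\end{equation}
If $n\ge5$ and $|\nabla f|=O(\mu)$, then more precisely
\begin{equation}\label{Phi}
\int\cS\tilde Z_0=\mu^2\Big(\Phi(x_0)\int_{\RR^n}B_0^2+o(1)\Big).
\end{equation}
Indeed, up to a multiple of $xB_0^p$, which is odd, $\mu^{-2}\cS$ converges to
\[
\tfrac12\nabla^2f_0(x,x)B_0^p-h_0(x_0)B_0-\tfrac13\mathrm{Ric}(x,x)\,|x|^{-2}\,x\cdot\nabla B_0 .
\]
We conclude by dominated convergence, since the integrals of $|x|^2B_0^p$, $B_0$ and $x\cdot\nabla B_0$ against $Z_0^0$ are respectively $-n(n-4)c_n$, $-1$ and $3nc_n$ times $\int B_0^2$.

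\begin{claim}\label{key}
We have $Q+\|\phi\|+\mu|\nabla f|\le C\ve$. Moreover,
\begin{equation}\label{Qineq}
cQ\le C\int_{|x|\le R_0}\nu+\int\cS\tilde Z_0+o(\|\phi\|).
\end{equation}
\end{claim}

\begin{proof}
We first show that
\begin{equation}\label{lin}
\|\phi\|\le C\big(Q+\mu|\nabla f|+\ve\big).
\end{equation}
If not, $Q+\mu|\nabla f|+\ve=o(\|\phi\|)$ along a subsequence. Let $\bar\phi=\phi/\|\phi\|$. Applying $G$ to \eqref{phieq} gives
\begin{equation}\label{nontriv}
1\le C\int|\bar\phi|\jx^{-n-2}+o(1).
\end{equation}
On each fixed ball, $L\bar\phi=f\frac{v^p-B^p}{v-B}\bar\phi+(\cS+\nu)/\|\phi\|$. The first coefficient is bounded, and the last term tends to $0$ uniformly by Claim \ref{conv} and \eqref{Sest}. Interior estimates give $\bar\phi\to\bar\phi_\infty$ in $C^1_{loc}$, with $\int|\bar\phi_\infty|\jx^{-n-1}\le1$. The part of the integral in \eqref{nontriv} over $|x|\ge R$ is at most $1/R$, so $\bar\phi_\infty\ne0$. The same tail bound lets us pass to the limit in the Green representation of $\bar\phi$: the term $(\cS+\omega)/\|\phi\|$ tends to $0$ both locally uniformly and for $[\,\cdot\,]$. We obtain $\bar\phi_\infty=\Gamma*(pB_0^{p-1}\bar\phi_\infty)$. By Lemma \ref{nondeg}, $\bar\phi_\infty$ is a linear combination of the $Z_j^0$. But $\bar\phi_\infty(0)=0$ and $\nabla\bar\phi_\infty(0)=0$, so $\bar\phi_\infty=0$. This contradiction proves \eqref{lin}.

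We now multiply \eqref{phieq} by $\tilde Z_j$ and integrate:
\begin{equation}\label{test}
\int(\cS+\omega)\tilde Z_j=\int\phi\,\big(\Psi_j-pfB^{p-1}\tilde Z_j\big)=o(\|\phi\|).
\end{equation}
The last equality holds because the bracket is $O(\jx^{-n-2})$ and tends to $0$ locally uniformly. On $|x|\le R_0$ we have $\mathcal N\le C\phi^2=o(|\phi|)$. Since $\omega\ge0$, \eqref{test} for $j=0$ and \eqref{sign} give \eqref{Qineq}. With \eqref{SZ} and Claim \ref{conv}, this yields
\[
Q\le C\ve+o(\|\phi\|+\mu|\nabla f|).
\]
For $j\ge1$, \eqref{test} and \eqref{SZ} yield $\mu|\nabla f|\le C(Q+\ve)+o(\|\phi\|)$. These two inequalities and \eqref{lin} prove the claim.
\end{proof}

\subsection{The coupling field}
Let $\mathcal A=\{1<|z|<2\}\subset\RR^n$.

\begin{claim}\label{meas}
Let $\rho\to+\infty$ with $\ve\rho^{n-2}\to0$, and let $\Xi>0$ be such that $\mu^n+\ve^{1/2}\rho^{-3n/2}=o(\Xi)$. Then $\Xi^{-1}T(\rho\,\cdot)\to0$ in measure in $\mathcal A$.
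\end{claim}

\begin{proof}
Note that $\mu\rho\to0$. By \eqref{phieq} and Claim \ref{key}, $[L\phi]\le C\ve$. By \eqref{conv2}, the mean of $|\phi|$ over $\rho\mathcal A$ is then $O(\ve)=o(\rho^{2-n})$. So $v\le2B$ in $\rho\mathcal A$, outside a set of relative measure $o(1)$. Where $v\le2B$, we have $\mu^{2n}|K|^2\le C\rho^{2-3n}\nu$. Finally, the mean of $\nu$ over $\rho\mathcal A$ is at most $C\rho^{-2}Q$. The claim follows from Chebyshev's inequality and \eqref{veq}.
\end{proof}

We write $T=\cH F_1+\cH F_2$, where $F_1=\mu\min(v,2B)^{2^*}X$ and $F_2=\mu v^{2^*}X-F_1$. Then
\begin{equation}\label{F2}
|F_2|\le C\mu|X|\,v\,\omega\,\mathbf 1_{\{v>2B\}} .
\end{equation}
Let $\fm$ and $\fA$ be the moments of $F_1$, as in Lemma \ref{multi}.

\begin{proof}[Proof of Proposition \ref{mono}]
If the proposition fails, we may assume that $\kappa/\mu\to+\infty$ and, if $n=3$, that $\kappa\ge c$. Then $X/\kappa$ converges locally uniformly to a constant vector $\zeta\ne0$. By \eqref{P2}, $|F_1|\le C\mu\kappa\jy^{-n-2}$ and $|F_2|\le C\mu\kappa\,\omega$. Hence $\fm/(\mu\kappa)\to I_0\zeta$ and $\fA=O(\mu\kappa)$.

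Take $\rho=\mu^{-2/(n+1)}$ and $\Xi=\mu\kappa\rho^{1-n}$. Then $\ve\rho^{n-2}\to0$. By \eqref{conv2}, the mean of $|\cH F_2|$ over $\rho\mathcal A$ is at most $C\mu\kappa Q/\rho=o(\Xi)$. With Lemma \ref{multi}, we get $\Xi^{-1}T(\rho z)\to I_0\cH_0(z)\zeta$ in $L^1(\mathcal A)$. This limit is not zero.

On the other hand, Claim \ref{meas} applies. If $n=3$, then $\Xi\ge c\mu^2$ and $\ve^{1/2}\rho^{-9/2}=\mu^{11/4}$. If $n\ge4$, then $\Xi\ge\mu^2\rho^{1-n}\gg\mu^4$, and $\ve^{1/2}\rho^{-3n/2}\le|\ln\mu|^{1/2}\mu^{1/(n+1)}\,\Xi$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{high}]
Here $v\le1$, hence $\mu^n|K|\le C$, in all of $M$. By Proposition \ref{mono}, $X_0(x_0)=0$.

\medskip\noindent\textbf{Step 1:} \emph{the minimum, $\nabla f_0$ and $\Phi$.} We average $v=G(fv^p+\nu)$ over $M$ and use $fv^p+\nu\le C(B^p+\omega)$. This gives
\begin{equation}\label{minv}
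\mu^{\frac{n-2}2}m_\alpha=\min v\le C\mu^{n-2}\int(B^p+\omega)\le C(\mu^{n-2}+Q)\le C\ve .
\end{equation}
Assume from now on that $n\ge5$. Claim \ref{key} gives $|\nabla f|=O(\mu)$, so $\nabla f_0(x_0)=0$. For $|x|\le R_0$, consider the first integral in \eqref{Tloc}. Its part over $|y|\ge R$ is $O(1/R)$ for $R$ large. Its part over $|y|\le R$ tends to $0$, because $X_0(x_0)=0$. Hence $T=o(\mu)$ and $\nu=o(\mu^2)$ for $|x|\le R_0$. By \eqref{Qineq} and \eqref{Phi},
\[
0\le cQ\le\mu^2\Big(\Phi(x_0)\int B_0^2+o(1)\Big).
\]
Thus $\Phi(x_0)\ge0$. If $n=6$ and $\Phi(x_0)=0$, then $Q=o(\mu^2)$, and \eqref{minv} gives $m_\alpha\to0$.

\medskip\noindent\textbf{Step 2:} \emph{the other bubbles are low.} Let $R=\mu^{-2/(n-1)}$, so that $QR^{n-2}\to0$. We claim that
\[
\gamma_\alpha:=\sup_{|y|\le R}v(y)\mathbf 1_{\{v>2B\}}(y)\to0 .
\]
If not, there are $t>0$ and points $y$ with $|y|\le R$ and $v(y)>\max(2t,2B(y))$. By Claim \ref{conv}, $|y|\to\infty$. Then \eqref{sub} gives $c_t\le C\jy^{-n-2}+CQR^{n-2}\to0$, which is absurd.

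\medskip\noindent\textbf{Step 3:} \emph{$\nabla X_0(x_0)=0$.} Let $A$ be the matrix with columns $\partial_kX_0(x_0)$. We have $\fm=\mu X(0)(I_0+o(1))+O(\mu^2)$, and therefore $\mu|X(y)|\le C(|\fm|+\mu^2\jy)$. With $\Lambda=|\fm|+\mu^2$, it follows that $|F_1|\le C\Lambda\jy^{1-2n}$. By dominated convergence and parity, $\fA=\mu^2I_2A+o(\Lambda)$.

Let $\rho=k_\alpha\mu^{-2/n}$, where $k_\alpha\to+\infty$ so slowly that $k_\alpha^n(\gamma_\alpha+\rho/R+\mu)\to0$. Note that $\mu^2\rho^{-n}=\mu^4k_\alpha^{-n}$. Let $F_2'$ and $F_2''$ be the restrictions of $F_2$ to $|y|\le R$ and to $|y|>R$, and let $S=\cH F_2''(0)$. By \eqref{F2} and \eqref{conv2}, the mean of $|\cH F_2'|$ over $\rho\mathcal A$ is at most
\[
C\gamma_\alpha\int(\rho+|y|)^{1-n}\big(|\fm|+\mu^2\jy\big)\omega\le C\big(|\fm|Q/\rho+\mu^2Q\gamma_\alpha\big).
\]
By the derivative bound in \eqref{Hest}, we have in $\rho\mathcal A$
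\[
|\cH F_2''-S|\le C\rho\int_{|y|>R}|y|^{-n}\big(|\fm|+\mu^2\jy\big)\omega\le C\big(|\fm|Q/\rho+\mu^2Q\rho/R\big).
\]
Let $\Xi=|\fm|\rho^{1-n}+\mu^2\rho^{-n}+|S|$. Since $Q\le C\mu^2$, both bounds are $o(\Xi)$. Lemma \ref{multi} now gives
\[
T(\rho z)=\rho^{1-n}\cH_0(z)\fm+\mu^2\rho^{-n}I_2\cD_A(z)+S+o(\Xi)\qquad\text{in }L^1(\mathcal A).
\]
Claim \ref{meas} applies, because $\mu^n\le\mu^5=o(\Xi)$ and $\mu\rho^{-3n/2}=k_\alpha^{-n/2}\mu^2\rho^{-n}$. We divide by $\Xi$ and pass to the limit. This gives $\cH_0\zeta+tI_2\cD_A+S_\infty=0$ in $\mathcal A$, with $|\zeta|+t+|S_\infty|=1$. By Lemma \ref{indep}, $\zeta=0$, $S_\infty=0$ and $tA=0$. So $t=1$ and $A=0$.
\end{proof}

\section{Instability results}\label{sinst}

\subsection{Small solutions}
The following scaling argument is in the spirit of \cite{GN}.

\begin{prop}\label{small}
Assume that $\ker\Lg=0$ and that $c_n^{-1}\triangle_g+R(g)-|\nabla\psi|^2$ is coercive. Let $\sigma=0$ and $\pi\equiv e^{n-1}$, where $e>0$ is a small number. Then \eqref{CD} has a nondegenerate solution with $\vp=O(e^{(n-2)/2})$.
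\end{prop}

\begin{proof}
With $\vp=e^{(n-2)/2}\bar\vp$ and $W=e^{n-1}\bar W$, the system becomes
\begin{align*}
&c_n^{-1}\triangle_g\bar\vp+(R(g)-|\nabla\psi|^2)\bar\vp=e^2\cB\bar\vp^p+(1+|\Lg\bar W|^2)\bar\vp^{-p-2},\\
&\Dg\bar W=-\tfrac{n-1}ne\,\bar\vp^{2^*}\nabla\tau-\nabla\psi .
\end{align*}
For $e=0$ it is triangular. The scalar equation is solved using multiples of the first eigenfunction as sub- and supersolutions, and its linearization is coercive. The implicit function theorem applies.
\end{proof}

\subsection{Blow-up in dimensions $n\ge6$}

\begin{prop}\label{construct}
Let $n\ge6$. Consider \eqref{sys} with fixed smooth coefficients $(h,f_0,b,U,X_0,Y)$, where $f_0>0$ and $b\ge0$, and assume that it has a nondegenerate solution $(u_0,W_0)$. Let $x_0$ be a common zero of $X_0$, $\nabla X_0$ and $\nabla f_0$. Assume that $\Phi(x_0)>0$ if $n\ge7$, and that $\Phi(x_0)>2f_0(x_0)u_0(x_0)$ if $n=6$. Let $f_1,f_2$ be smooth functions. Then there are functions $q_\mu\to0$ in $C^\infty(M)$, as $\mu\to0$, such that the system with
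\[
X=X_0+dq_\mu,\qquad f=f_0+f_1q_\mu+f_2q_\mu^2
\]
has a solution $(u_\mu,W_\mu)$ with $u_\mu(x_0)\to+\infty$.
\end{prop}

We normalize $f_0(x_0)=1$ and use the notations of Section \ref{sblow}, centered at $x_0$. The operator $\triangle_g+h$ is coercive because $u_0$ exists, so we take $\bar h=0$. Let $\ell=0$ if $n\ge7$, and $\ell=u_0(x_0)$ if $n=6$. The assumption on $\Phi$ reads
\[
w_*:=\frac{2\Phi(x_0)\int B_0^2}{(n-2)\int B_0^p}-\ell>0 .
\]
We also let $k=(n(n-2))^{(n-2)/2}$ and $s=\frac{(n-2)^2}{2(n-1)}$. Note that $0<s<n-4$ and $s(p+3)=2n-4$.

The bubble will be balanced by a profile solving, for some $t>0$ and $\zeta\in\RR^n$,
\begin{equation}\label{limit}
\triangle w=\frac{|T_{t,\zeta}|^2}{(k|z|^{2-n}+\ell+w)^{p+2}}\ \text{ in }\RR^n,\qquad T_{t,\zeta}=I_0\cH_0\zeta+tI_2\cD_{\mathrm{Id}} .
\end{equation}
For $w\ge0$ the right-hand side is $O(|z|^{n-2})$ near $0$.

\begin{claim}\label{profile}
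There are $0<t_-<1<t_+$ with the following property. Let $|\zeta|\le t_-$, $t>0$, and let $w\ge0$ be a $C^1$ solution of \eqref{limit} tending to $0$ at infinity. Then $w(0)<w_*$ if $t=t_-$, $w(0)>w_*$ if $t=t_+$, and $\zeta\cdot\nabla w(0)>0$ if $\zeta\ne0$.
\end{claim}

\begin{proof}
The right-hand side of \eqref{limit} decreases with $w$, so the comparison principle holds. If $t=t_-$ is small, then $|T_{t,\zeta}|\le Ct_-|z|^{-n}(1+|z|)$, and $Ct_-^{2/(p+3)}\,\Gamma*(1+|z|)^{-s-2}$ is a supersolution for a suitable $C$. This gives the first assertion.

Since $w$ is superharmonic, $w\le Cw(0)$ on half of $\mathcal A$. For $t$ large, $|T_{t,\zeta}|\ge ct$ in $\mathcal A$. Hence $w(0)\ge c\int_{\mathcal A}\triangle w\ge ct^2(1+w(0))^{-p-2}$. This gives the second assertion.

Let $z^*$ be the reflection of $z$ in $\zeta^\perp$. By \eqref{H0} and \eqref{cross}, $|T_{t,\zeta}|^2(z)>|T_{t,\zeta}|^2(z^*)$ in the half-space $\zeta\cdot z>0$. There, $E(z)=w(z)-w(z^*)$ satisfies $\triangle E+c(z)E>0$, with $c(z)\ge0$ locally bounded. Moreover $E$ vanishes on the boundary and at infinity. The maximum principle and Hopf's lemma give $2\zeta\cdot\nabla w(0)=\zeta\cdot\nabla E(0)>0$.
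\end{proof}

\begin{proof}[Proof of Proposition \ref{construct}]
Let
\begin{gather*}
\rho=\mu^{-\frac2{n-2}},\qquad\lambda=\mu^{\frac{n-2}2}\le\mu^2=\rho^{2-n},\qquad\delta=|\ln\mu|^{-1},\\
\theta=\mu^2(1+|x|/\rho)^{-s},\qquad\Theta=\theta+\delta\lambda .
\end{gather*}
Let $\chi_\delta$ be the indicator function of $\{|x|\le\delta/\mu\}$. We denote by $\gamma$ a small positive constant depending only on $n$. From \eqref{conv1} and $s<n-4$ we get
\begin{equation}\label{w1}
\begin{gathered}
G\big(\theta(\rho+|x|)^{-2}\big)\asymp\theta,\qquad G(\jx^{-4}\Theta)\le C\jx^{-2}\Theta,\\
\mu^2\jx^{4-n}+\lambda\jx^{-2}\le C\jx^{-\gamma}\Theta .
\end{gathered}
\end{equation}
We have $\theta^{p-1}(\rho+|x|)^2=\rho^{-2}(1+|x|/\rho)^{2/(n-1)}$, $|x|\le C/\mu$ and $\mu\rho=\mu^{(n-4)/(n-2)}$. These give
\begin{equation}\label{w2}
\begin{gathered}
\theta^{p-1}(\rho+|x|)^2\le\mu^\gamma,\qquad\mu^2\jx^{n+1}\big(\mu^2B^p+\theta^{2^*}\big)\le\mu^\gamma\rho^{-n},\\
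B+\Theta=o(\lambda)\quad\text{where }\chi_\delta=0 .
\end{gathered}
\end{equation}

Let $\bar X=\int\chi_\delta B^{2^*}X_0\big/\int\chi_\delta B^{2^*}=O(\mu^2)$. For $t_-\le t\le t_+$ and $|\zeta|\le t_-$ we define, in the $g$-normal coordinates $y=\mu x$,
\[
q=\chi(y)\Big((\mu^{-1}\rho^{-n}\zeta-\bar X)\cdot y+\frac t{2\rho}|y|^2\Big).
\]
Then $q\to0$ in $C^\infty$, $f(x_0)=1$, $|\nabla f(x_0)|=o(\mu/\rho)$, and $\mu|X|\le C\mu^2\jx$ in $M$. Where $\chi_\delta=1$,
\begin{equation}\label{Xexp}
\mu X=\rho^{-n}\zeta+t\rho^{1-n}x+\mu(X_0-\bar X),\qquad\mu|X_0-\bar X|\le C\mu^3\jx^2 .
\end{equation}
Nondegeneracy implies that $\Dg$ is invertible. With $K[u]=U+\Lg\Dg^{-1}(u^{2^*}X+Y)$, the system reduces to
\[
(\triangle_g+h)u=\mathcal F(u):=fu^p+(b+|K[u]|^2)u^{-p-2}.
\]

Let $\mathcal C$ be the closed convex set of all $(u_1,w,\phi,t,\zeta)\in C^1\times C^0\times C^0\times\RR^{1+n}$ such that
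\[
\|u_1-u_0\|_{C^1}\le\tfrac12\min u_0,\quad0\le w\le C_1\Theta,\quad|\phi|\le C_2\Theta,\quad t_-\le t\le t_+,\quad|\zeta|\le t_- .
\]
Here the $C^1$ norm refers to $g$, and $C_1,C_2$ will be chosen below. Fix $c_*\in(0,1)$ such that $G\big(\frac12(B/2)^p\mathbf 1_{\{|x|\le1\}}\big)\ge c_*B$ for all small $\mu$. To each element of $\mathcal C$ we associate
\[
P=\max(B+\phi,c_*B),\qquad v=\lambda u_1+P+w,\qquad u=v/\lambda,\qquad a=b+|K[u]|^2 .
\]
In the rest of the proof, constants $C$ do not depend on $C_1,C_2$, while $C'$ and $o(1)$ may. All estimates are uniform on $\mathcal C$. Note that $v\ge c(B+\lambda)$ and $|v-B|\le C'(\theta+\lambda)$. We now construct a map from $\mathcal C$ to itself.

\medskip\noindent\textbf{Step 1:} \emph{$T=\mu^n(K[u]-K[u_1])$ satisfies}
\begin{equation}\label{Test}
|T|\le C\rho^{-n}(\rho+|x|)\jx^{-n}+o(\mu^n),\qquad\rho^{2n-1}T(\rho z)=T_{t,\zeta}(z)+o(1),
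\end{equation}
\emph{the second estimate being locally uniform in $z\ne0$.}

We have $T=\cH F$ with $F=\mu(v^{2^*}-(\lambda u_1)^{2^*})X$. Let $F_1=\chi_\delta\mu B^{2^*}X$. Using \eqref{w2} and $\lambda^{2^*}=\mu^n$, we get
\begin{align*}
|F-F_1|&\le C'\chi_\delta\mu|X|\big(\mu^2B^p+\theta^{2^*}+\mu^n\big)+o(\mu^{n+1})\\
&\le C'\mu^\gamma\rho^{-n}\jx^{-n}+C'\chi_\delta\mu^{n+1}+o(\mu^{n+1}).
\end{align*}
Hence $|\cH(F-F_1)|=o(\rho^{-n}\jx^{1-n}+\mu^n)$. By \eqref{Xexp}, $|F_1|\le C\rho^{1-n}\jx^{-n-2}$, since $\mu^3=o(\rho^{1-n})$. By parity and the choice of $\bar X$, the moments of $F_1$ are $\fm=\rho^{-n}(I_0\zeta+o(1))$ and $\fA=\rho^{1-n}(tI_2\mathrm{Id}+o(1))$. Lemma \ref{multi} gives \eqref{Test}, as $\rho^{2n-1}\mu^n\to0$.

\medskip\noindent\textbf{Step 2:} \emph{the new profile.} Let $w^*\ge0$ solve
\[
Lw^*=\chi_\delta\mu^{2n}a\,(\lambda u_1+P+w^*)^{-p-2}.
\]
The right-hand side decreases with $w^*$, so $w^*$ exists, is unique and depends continuously on the point of $\mathcal C$. By \eqref{Test}, treating $|x|\le\rho$ and $|x|\ge\rho$ separately,
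\[
\mu^{2n}a\,(\lambda+B+\theta)^{-p-2}\le C\big(\mu^2\lambda+\theta(\rho+|x|)^{-2}\big).
\]
By \eqref{w1}, a large multiple of $G(\chi_\delta\mu^2\lambda+\theta(\rho+|x|)^{-2})$ is a supersolution. Since $G(\chi_\delta\mu^2\lambda)\le C\delta^2\lambda$, we get $w^*\le C\Theta$. We take this constant as $C_1$.

\medskip\noindent\textbf{Step 3:} \emph{the new remainder.} For bounded $\cR$, consider the linear problem with unknowns $\phi^*$ and $\beta=(\beta_0,\dots,\beta_n)$:
\begin{equation}\label{linpb}
L\phi^*=pB^{p-1}\phi^*+\cR-\sum_j\beta_j\Psi_j,\qquad\int\phi^*\Psi_j=0\quad(0\le j\le n).
\end{equation}
Let $N=\sup(|\phi^*|/\Theta)+\mu^{-2}|\beta|$. By \eqref{w1},
\begin{equation}\label{gain}
|\phi^*-G\cR|\le CN\jx^{-2}\Theta .
\end{equation}
We claim that $N\le C\sup(|G\cR|/\Theta)$ for small $\mu$; unique solvability then follows from the Fredholm alternative. If not, we have a sequence with $N=1$ and $\sup(|G\cR|/\Theta)\to0$. Then $\mu^{-2}\beta\to\bar\beta$, and $\mu^{-2}\phi^*$ converges locally uniformly to a bounded solution of $\bar\phi=\Gamma*(pB_0^{p-1}\bar\phi)-\sum\bar\beta_jZ_j^0$. Testing against $B_0^{p-1}Z_i^0$ gives $\bar\beta=0$. Lemma \ref{nondeg} and the orthogonality conditions give $\bar\phi=0$. With \eqref{gain} we get $N\to0$, a contradiction.

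We define $(\phi^*,\beta)$ by \eqref{linpb} with $\cR=\chi_\delta fv^p-LB-pB^{p-1}\phi$. With $\mathcal N=v^p-B^p-pB^{p-1}(v-B)$, we have
\begin{gather*}
\cR=\cS+pB^{p-1}(\lambda u_1+w)+\cR',\\
\cR'=\chi_\delta f\mathcal N+p(\chi_\delta f-1)B^{p-1}(v-B)+(\chi_\delta-1)fB^p+pB^{p-1}(P-B-\phi).
\end{gather*}
Since $p\le2$, $\mathcal N\le C|v-B|^p$. Next, $|\chi_\delta f-1|\le C\delta^{-2}\mu^2\jx^2$ and $(1-\chi_\delta)B^p\le C(\mu/\delta)^{n+2}$. The last term of $\cR'$ vanishes unless $B\le C|\phi|$, so it is $O(|\phi|^p)$. With \eqref{w2} and $\lambda^p=\mu^2\lambda$, we obtain
\[
|\cR'|\le C'\mu^\gamma(\theta+\lambda)(\rho+|x|)^{-2}+C'(\chi_\delta+\delta^p)\mu^2\lambda .
\]
Consequently
\begin{equation}\label{Rprime}
G|\cR'|=o(\Theta),\qquad[\cR']=o(\mu^2),\qquad\int|\cR'|\jx^{1-n}=o(\mu^2/\rho).
\end{equation}
As $|\cS|\le C\mu^2\jx^{2-n}$, \eqref{w1} gives $|G\cR|\le(C(1+C_1)\jx^{-\gamma}+o(1))\Theta$. We can thus choose $C_2$ so that $|\phi^*|\le C_2\Theta$. Moreover, by \eqref{gain},
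\begin{equation}\label{phidec}
|\phi^*|\le\big(C'\jx^{-\gamma}+o(1)\big)\Theta,\qquad|\beta|\le C'\mu^2 .
\end{equation}

\medskip\noindent\textbf{Step 4:} \emph{the new background.} Let $u_1^*$ be the solution near $u_0$ of
\[
(\triangle_g+h)u_1^*-\mathcal F(u_1^*)=(1-\chi_\delta)\mathcal F(u)-\mathcal F(u_1).
\]
The right-hand side is bounded where $\chi_\delta=1$. Elsewhere it is $o(1)$, since $u-u_1$ and $K[u]-K[u_1]$ are $o(1)$ there by \eqref{w2} and \eqref{Test}. So it tends to $0$ in $L^{2n}(M,g)$. For $q=0$, the differential at $u_0$ of the left-hand side is an injective Fredholm operator of index zero from $W^{2,2n}$ to $L^{2n}$. By the implicit function theorem, $u_1^*$ is well defined, depends continuously on the point of $\mathcal C$, and tends to $u_0$ in $W^{2,2n}\subset C^1$.

\medskip\noindent\textbf{Step 5:} \emph{conclusion.} Let $\beta'=(\beta_1,\dots,\beta_n)$. Let $t^*$ and $\zeta^*$ be the nearest-point projections of $t+\beta_0$ and $\zeta+\beta'$ on $[t_-,t_+]$ and on $\{|\zeta|\le t_-\}$. For small $\mu$, the map $(u_1,w,\phi,t,\zeta)\mapsto(u_1^*,w^*,\phi^*,t^*,\zeta^*)$ is continuous and compact from $\mathcal C$ to itself. By Schauder's theorem it has a fixed point. We show that $\beta=0$ at this point when $\mu$ is small.

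Take any sequence $\mu\to0$ along which $(t,\zeta)$ converges. By \eqref{Test} and $v\ge c(B+\lambda)$, we have $Lw\le C_R\rho^{-n}$ for $|x|\le R\rho$. So a subsequence of $\mu^{-2}w(\rho\,\cdot)$ converges in $C^1_{loc}(\RR^n)$ to some $w_\infty$, with $0\le w_\infty\le C_1(1+|z|)^{-s}$. For $z\ne0$, \eqref{phidec} gives $\mu^{-2}(\lambda u_1+P)(\rho z)\to\ell+k|z|^{2-n}$. By \eqref{Test}, $w_\infty$ solves \eqref{limit} for the limiting values of $(t,\zeta)$.

We have $LZ_0-\Psi_0=O(\mu^2\jx^{2-n})$, and $LZ_i-\Psi_i=O(\mu^2\jx^{1-n})$ for $i\ge1$. Hence $|\tilde Z_0-Z_0|\le C\mu^2\jx^{4-n}$ and $|\tilde Z_i-Z_i|\le C\mu^2\jx^{3-n}$. Also $\int\Psi_jZ_i=O(\mu^2)$ for $i\ne j$. Let $d_i=\int pB_0^{p-1}(Z_i^0)^2>0$; note that $d_1=\dots=d_n$. Multiplying \eqref{linpb} by $\tilde Z_i$ and integrating, we get for $0\le i\le n$
\[
(d_i+o(1))\beta_i=\int\cS\tilde Z_i+\int(\lambda u_1+w)\Psi_i+\int\cR'\tilde Z_i+O(\mu^4|\ln\mu|).
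\]
For $i=0$, \eqref{Phi}, \eqref{Rprime} and dominated convergence give
\begin{equation}\label{b0}
d_0\beta_0=\mu^2\Big(\frac{n-2}2\int B_0^p\Big)\big(w_*-w_\infty(0)+o(1)\big).
\end{equation}
Let $i\ge1$. In the support of $Z_i$, $\cS$ is the sum of an even function of size $O(\mu^2\jx^{2-n})$ and of a term $O\big((\mu^3+\mu|\nabla f|)\jx^{3-n}\big)$. Since $Z_i$ is odd, $\int\cS\tilde Z_i=o(\mu^2/\rho)$. Next, $\int\Psi_i=O(\mu^2)$ and $\lambda|u_1(x)-u_1(0)|\le C\mu^3|x|$. Finally, $\mu^{-2}\rho\,(w(x)-w(0))$ is bounded by $C'|x|$ and converges to $x\cdot\nabla w_\infty(0)$. With \eqref{Rprime} we obtain
\begin{equation}\label{bi}
d_i\beta_i=-\frac{\mu^2}\rho\Big(\int B_0^p\Big)\big(\partial_iw_\infty(0)+o(1)\big).
\end{equation}

At a fixed point, $t=t_-$ forces $\beta_0\le0$, $t=t_+$ forces $\beta_0\ge0$, and $|\zeta|=t_-$ forces $\zeta\cdot\beta'\ge0$. By Claim \ref{profile}, \eqref{b0} and \eqref{bi}, none of these cases can occur along a sequence $\mu\to0$. So for small $\mu$ the pair $(t,\zeta)$ is interior, and $\beta=0$.

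Then $L(B+\phi)=\chi_\delta fv^p$. Since $v\ge B/2$ and $f\ge1/2$ for $|x|\le1$, the choice of $c_*$ gives $P=B+\phi$. Adding the equations of Steps 2, 3 and 4 gives $(\triangle_g+h)u=\mathcal F(u)$. The solution is smooth by elliptic regularity, and $u(x_0)\ge c_*/\lambda\to+\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{converse}}
The existence of a nondegenerate solution implies the assumptions of Proposition \ref{small}, which settles case (a).

Replacing $\tau$ by $\tau$ plus a suitable constant multiple of $q$ changes $X$ and $f$ as in Proposition \ref{construct}. This settles case (c), and case (b) when $\cJ(x_0)>0$ for some $x_0\in\Sigma$.

Assume finally that $n\ge7$, $x_0\in\Sigma$ and $\cJ(x_0)=0$. On $\Sigma$ we have $\triangle_g\cB=2V'(\psi)\triangle_g\psi-2V''(\psi)|\nabla\psi|^2$. If $\nabla\psi(x_0)\ne0$, subtract from $V$ a small positive multiple of $(\,\cdot-\psi(x_0))^2$. If $\nabla\psi(x_0)=0$, then $V'(\psi)\triangle_g\psi$ vanishes at $x_0$; make it positive by adding a small linear function to $V$ and a small multiple of $\chi(y)|y|^2$ to $\psi$. In both cases $x_0$ stays in $\Sigma$, $\cJ(x_0)$ becomes positive, and the nondegenerate solution persists. A diagonal argument ends the proof. \qed

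\subsection{An example}
Let $n\ge6$. Let $M$ be the quotient of the domain of discontinuity of a Schottky group of $\mathbb S^n$, whose limit set has small dimension and lies in no proper subsphere. It carries a locally conformally flat metric of positive scalar curvature \cite{Na}. A conformal Killing field of $M$ lifts to an invariant one on $\mathbb S^n$, which vanishes on the limit set and is therefore zero.

Take $V(r)=1-r^2$. Let $\psi$ be a $C^1$-small Morse function with $\psi(x_0)=0$ and $\nabla\psi(x_0)\ne0$. Let $\tau$ be small, zero near $x_0$, and with nonzero gradient at the critical points of $\psi$. Let $\sigma=0$, and let $\pi$ be a small positive constant. These data are focusing, and $\tau$ and $\psi$ have no common critical point. However, $x_0\in\Sigma$ and $\cJ(x_0)=(n-5)|\nabla\psi(x_0)|^2>0$. By Proposition \ref{small} and Theorem \ref{converse}, they are unstable.

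\section{Green functions}\label{sgreen}

We use the rescaled notations of Section \ref{resc}. Let $\Gamma$ be the fundamental solution of $\triangle$ in $\RR^n$. The kernel of $G$ is symmetric and satisfies
\begin{equation}\label{Gest}
G(x,y)\asymp d(x,y)^{2-n},\qquad|\nabla G(x,y)|\le Cd(x,y)^{1-n}.
\end{equation}
Moreover, $G(x,y)\to\Gamma(x-y)$ locally uniformly off the diagonal. These are the classical estimates for the Green function of a coercive operator, with constants depending only on $g$, the supremum of the potential and the coercivity constant; see \cite[Appendix A]{DHR} and \cite{Ro}. For $1\le\rho\le1/\mu$, direct integration gives
\begin{equation}\label{conv1}
G\big((\rho+|x|)^{-r}\big)\asymp(\rho+|x|)^{2-r}\quad(2<r<n),\qquad G(\jx^{-r})\le C\jx^{2-n}\quad(r>n),
\end{equation}
and
\begin{equation}\label{conv2}
\rho^{-n}\int_{|x|\le2\rho}d(x,y)^{-r}\,dx\le C(\rho+|y|)^{-r}\qquad(0<r<n).
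\end{equation}

\begin{lemma}\label{nondeg}
If $\int_{\RR^n}|\phi|\jx^{-n-2}<\infty$ and $\phi=\Gamma*(pB_0^{p-1}\phi)$, then $\phi$ is a linear combination of $Z^0_0,\dots,Z^0_n$.
\end{lemma}

\begin{proof}
The metric $B_0^{4/(n-2)}dx^2$ is that of a round sphere, on which $\phi/B_0$ is integrable. By conformal covariance of the Green function, $\phi/B_0$ is an eigenfunction of the conformal Laplacian with eigenvalue $p$. So it is a spherical harmonic of degree one, as in \cite{BE}.
\end{proof}

The operator $\Dg$ is elliptic and self-adjoint. Let $\Dg^{-1}$ be its inverse on $(\ker\Lg)^\perp$, extended by zero on $\ker\Lg$. Then $\Lg\Dg^{-1}$ is a classical pseudodifferential operator of order $-1$, whose principal symbol at each point is the Euclidean one. Let $\cH(x,y)$ be its kernel multiplied by $\mu^{n-1}$, and $\cH F(x)=\int\cH(x,y)F(y)\,dy$. The standard kernel estimates for such operators \cite[Chapter 7]{Ta} give, for any metric $g$,
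\begin{equation}\label{Hest}
|\nabla^j\cH(x,y)|\le C_jd(x,y)^{1-n-j}.
\end{equation}
The terms of order $-2$ gain one power of the $g$-distance. Hence, if $\mu\rho\to0$, then $\rho^{n-1}\cH(\rho z,\rho z')\to\cH_0(z-z')$ in $C^1_{loc}(\{z\ne z'\})$, where $\cH_0$ is the Euclidean kernel. With $\hat z=z/|z|$ and $k_n=\frac n{2(n-1)|\mathbb S^{n-1}|}$, it is given by
\begin{equation}\label{H0}
(\cH_0(z)\zeta)_{ij}=-k_n|z|^{1-n}\big(\zeta_i\hat z_j+\zeta_j\hat z_i-(\zeta\cdot\hat z)\delta_{ij}+(n-2)(\zeta\cdot\hat z)\hat z_i\hat z_j\big).
\end{equation}
For an $n\times n$ matrix $A$, let $\cD_A=-\sum_l\partial_l\cH_0\,Ae_l$. From \eqref{H0} we compute
\begin{equation}\label{cross}
\begin{gathered}
(\cD_{\mathrm{Id}})_{ij}=2k_n|z|^{-n}(\delta_{ij}-n\hat z_i\hat z_j),\\
\langle\cH_0\zeta,\cD_{\mathrm{Id}}\rangle=2n(n-1)k_n^2|z|^{1-2n}\,\zeta\cdot\hat z .
\end{gathered}
\end{equation}

\begin{lemma}\label{multi}
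Let $|F|\le\Lambda\jy^{-n-2}$ in $M$. Define the moments $\fm=\int F$ and $\fA e_l=\int y_lF$, the integrals being over the coordinate ball. Then $|\cH F|\le C(|\fm|\jx^{1-n}+\Lambda\jx^{-n})$ in $M$. If $\rho\to+\infty$ and $\mu\rho\to0$, then, locally uniformly in $z\ne0$,
\[
\cH F(\rho z)=\rho^{1-n}\big(\cH_0(z)\fm+o(|\fm|)\big)+\rho^{-n}\big(\cD_{\fA}(z)+o(\Lambda)\big).
\]
\end{lemma}

\begin{proof}
The bound is clear for $|x|\le2$. For $|x|\ge2$, expand $\cH(x,y)$ in $y$ on the part of the coordinate ball where $|y|\le|x|/2$, and use $|y|\ge c|x|$ elsewhere. By \eqref{Hest},
\[
\cH F(x)=\cH(x,0)\fm+\sum_l\partial_{y_l}\cH(x,0)\,\fA e_l+O\big(\Lambda|x|^{-n-1}\ln|x|\big).
\]
Both assertions follow, since $|\fA|\le C\Lambda$.
\end{proof}

\begin{lemma}\label{indep}
If $\cH_0\zeta+\cD_A+S=0$ in $\mathcal A$, where $S$ is a constant tensor, then $\zeta=0$, $A=0$ and $S=0$.
\end{lemma}

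\begin{proof}
The three terms are homogeneous of different degrees, so each vanishes in $\RR^n\setminus\{0\}$. By \eqref{H0}, $\zeta=0$. Differentiating the fundamental solution of the Euclidean Lam\'e operator $\overrightarrow\triangle$, we write $\cD_A=\mathcal LW$ away from $0$, where $W$ is homogeneous of degree $1-n$ and $\overrightarrow\triangle W=-\sum_lAe_l\,\partial_l\delta_0$ in $\RR^n$. Thus $W$ is a conformal Killing $1$-form in $\RR^n\setminus\{0\}$. By Liouville's theorem it is a polynomial, hence zero by homogeneity. Since $W$ is locally integrable, $A=0$.
\end{proof}

\end{document}
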